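\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Triple ramification]{Triple ramification and quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Schr\"oer's theorem that, in characteristic
$p\neq 3$, the curves of genus $g$ covering $\PP^1$ with only triple
ramification depend on at least $\max(2g-3,g)$ moduli. The proof needs
neither degeneration nor induction on the genus. For $p\neq 2$ it reaches
the generic curve.
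\end{abstract}

\maketitle

\section*{Introduction}

Fix a ground field $k$ of characteristic $p\neq 3$. By a curve we mean a
smooth, proper, geometrically connected curve over an extension field of
$k$. A map $C\ra\PP^1$ has \emph{only triple ramification} if it is finite
and generically \'etale, and each ramification point is rational and has
index three. The \emph{moduli field} of $C$ is the residue field of its
image in the coarse moduli space $M_g$ over $k$. Here $M_1$ is the $j$-line
and $M_0=\Spec(k)$. \emph{How large can the moduli field be if $C$ carries
a map with only triple ramification?}

Fried, Klassen, and Kopeliovich \cite{FKK} treated complex elliptic curves.
Schr\"oer \cite{Schroeer}, Theorem 5.1, showed that transcendence degree at
least $\max(2g-3,g)$ occurs for every $g$. He smooths cuspidal coverings and
follows their stable reduction into the boundary of the moduli space of
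pointed curves. More is known by now. The generic curve carries such a map,
by Magaard and V\"olklein \cite{MV} over the complex numbers (see also
Artebani and Pirola \cite{AP}), and by Bouw and Wewers \cite{BW},
Theorem 10, for all $p\neq 3$. The last proof is an induction on the genus.
It smooths admissible coverings, and uses Hurwitz spaces and a genericity
lemma for two-pointed curves to show that a boundary divisor of
$\overline{M}_g$ is dominated.

The purpose of this note is to prove Schr\"oer's theorem by a computation on
a single smooth curve. Let $f:C\ra\PP^1$ have only triple ramification.
Moving the branch points deforms $C$, and the directions missed in this way
are measured by the space $V(f)$ of quadratic differentials $q$ for which
$q/df$ has no residues. The idea is to \emph{choose $f$ with $V(f)$ as small
as possible, and to compare $f$ with $\big((f-\alpha)/(f-\beta)\big)^3$}.
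One residue then shows that $V(f)=0$ for $p\neq 2$, and that $V(f)$ consists
of squares of regular $1$-forms for $p=2$. For $g\geq 2$ this leaves $3g-3$
and $2g-3$ moduli, respectively. The remaining cases, $p=2$ and $g=1,2$, are
settled by one explicit equation.

Moving branch points is the classical method behind Hurwitz spaces
\cite{Fulton}, and describing its effect by residues is classical as well
(compare \cite{Rauch}, and \cite{FT} for a recent instance). Composites of
cube maps already appear in \cite{Schroeer}, Proposition 4.4, where they
produce coverings of genus zero with prescribed branch points. I have not
seen the minimality argument elsewhere. No result of the papers mentioned so
far is used below. Unlike \cite{BW}, we do not control the degree of the
map, nor do we reach the generic curve for $p=2$ and $g\geq 2$.

Section 1 contains the residue computation, and Section 2 converts it into a
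bound on moduli fields. Section 3 gives the equation in characteristic two.
The theorem is assembled in Section 4.

\section{Residues of quadratic differentials}

In this section and the next, $k$ is algebraically closed and $C$ is a curve
of genus $g\geq 1$ over $k$. We regard maps to $\PP^1$ as rational functions.

Suppose that $f:C\ra\PP^1$ has only triple ramification, and let $a\in C$ be
a ramification point. Choose a uniformizer $\tau_a$ of $\PP^1$ at $f(a)$ and
pull it back to $C$. Then $d\tau_a$ has a double zero at $a$, so for
$q\in H^0(C,\omega_C^{\otimes 2})$ the rational $1$-form $q/d\tau_a$ has at
most a double pole there. Another choice of $\tau_a$ multiplies this form by
a unit of $\O_{\PP^1,f(a)}$, and such a unit is a nonzero constant modulo
$\maxid_a^3$. Hence the vector space
$$
V(f)=\{q\in H^0(C,\omega_C^{\otimes 2})\mid
\Res_a(q/d\tau_a)=0 \text{ for all ramification points } a\}
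$$
does not depend on the uniformizers. In particular, it is unchanged by
automorphisms of $\PP^1$.

\begin{proposition}
\label{minimal}
Suppose that $C$ admits maps to $\PP^1$ with only triple ramification, and
choose one such map $f$ with $\dim V(f)$ minimal. Then $V(f)=0$ if
$p\neq 2$, and $\dim V(f)\leq g$ if $p=2$.
\end{proposition}

\begin{proof}
Let $\alpha\neq\beta$ be elements of $k$ that are not branch points of $f$,
and put
$$
h=\left(\frac{f-\alpha}{f-\beta}\right)^3,
\qquad\text{so that}\qquad
dh=3(\alpha-\beta)\frac{(f-\alpha)^2}{(f-\beta)^4}\,df.
$$
The map $x\mapsto(x-\alpha)^3/(x-\beta)^3$ has index three at $\alpha,\beta$
and is \'etale elsewhere. So $h$ has only triple ramification. Moreover,
each ramification point $a$ of $f$ is one of $h$, and a uniformizer at
$h(a)$ pulls back to a uniformizer at $f(a)$. Thus $V(h)\subset V(f)$, and
minimality gives $V(h)=V(f)$.

Now take $q\in V(f)$. Write $q=\varphi\,(df)^2$ and $\varphi'=d\varphi/df$.
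At a point $c\in f^{-1}(\alpha)$, the function $f-\alpha$ is a uniformizer,
$\varphi$ is regular, and $h$ has a triple zero. Since $q\in V(h)$, we get
$$
0=\Res_c\frac{q}{dh}
=\Res_c\frac{\varphi\,(f-\beta)^4\,df}{3(\alpha-\beta)(f-\alpha)^2}
=\frac{(\alpha-\beta)^2}{3}\Big((\alpha-\beta)\varphi'(c)+4\varphi(c)\Big).
$$
For fixed $\alpha$ and $c$ this holds for infinitely many $\beta$, whence
$\varphi'(c)=4\varphi(c)=0$. Varying $\alpha$, we obtain $\varphi'=0$ and
$4\varphi=0$.

For $p\neq 2$ this means $q=0$. For $p=2$, the equation $\varphi'=0$ says
that $\varphi=\psi^2$ for some $\psi\in k(C)$. Then $q$ is the square of the
$1$-form $\psi\,df$, which is regular because $q$ is. The squares of regular
$1$-forms constitute a vector space of dimension $g$.
\end{proof}

\begin{remark}
The loss of $g$ dimensions for $p=2$ is inherent in the method. Indeed,
$V(f)$ then contains the square of every regular $1$-form, because
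$(\psi\,d\tau_a)^2/d\tau_a=d(\psi^2\tau_a)$ has no residues.
\end{remark}

\section{Moving the branch points}

Let $f:C\ra\PP^1$ have only triple ramification, with ramification points
$a_1,\ldots,a_r$. After a change of coordinate, $\infty$ is not a branch
point, so that we may take $\tau_{a_i}=f-f(a_i)$. Put
$A=k[[t_1,\ldots,t_r]]$ and $A_n=A/\maxid_A^{n+1}$. We deform $f$ by
replacing it with $f+t_i$ near $a_i$.

To make this precise, set $U=C\smallsetminus\{a_1,\ldots,a_r\}$ and
$U_i=U\cup\{a_i\}$. The two maps $f$ and $f+t_i$ from $U\otimes A_n$ to
$\PP^1_{A_n}$ are \'etale and agree modulo $\maxid_A$. By the infinitesimal
lifting property of \'etale maps, there is a unique automorphism $\sigma_i$
of $U\otimes A_n$ that lifts the identity and satisfies
$f\circ\sigma_i=f+t_i$. Glue each $U_i\otimes A_n$ to $U\otimes A_n$ by
means of $\sigma_i$. Since $U_i\cap U_j=U$ for $i\neq j$, there is no
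cocycle condition to check. We obtain a smooth $A_n$-scheme $X_n$ lifting
$C$, and a map $X_n\ra\PP^1_{A_n}$ given by $f+t_i$ on the $i$-th chart.
This map is finite, because its reduction $f$ is.

By uniqueness of the $\sigma_i$, these data are compatible as $n$ varies.
According to Grothendieck's Existence Theorem (\cite{EGA}, 5.1.4 and 5.4.4),
a compatible system of finite schemes over the $\PP^1_{A_n}$ comes from a
finite morphism $F:X\ra\PP^1_A$. The proper $A$-scheme $X$ is smooth along
its closed fiber $C$, hence smooth. So its generic fiber $X_\eta$ is a curve
of genus $g$.

\begin{proposition}
\label{moduli}
The map $F_\eta:X_\eta\ra\PP^1_\eta$ has only triple ramification, and the
moduli field of $X_\eta$ has transcendence degree at least
$\rho=h^0(\omega_C^{\otimes 2})-\dim V(f)$ over $k$.
\end{proposition}

\begin{proof}
Choose a formal parameter $z$ on $C$ at $a_i$ with $f=f(a_i)+z^3$. By
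construction, $\O_{X,a_i}^\wedge=A[[z]]$ and $F=f(a_i)+t_i+z^3$. Thus $z=0$
defines a section of $X\ra\Spec(A)$ through $a_i$, along which
$F-f(a_i)-t_i$ vanishes to order three. These $r$ disjoint sections give
$r$ rational points of index three on $X_\eta$. As $p\neq 3$, it follows
that $F_\eta$ is generically \'etale. It has the same degree as $f$, so the
Riemann--Hurwitz formula leaves no room for further ramification.

Next we compute the Kodaira--Spencer map
$(\maxid_A/\maxid_A^2)^\vee\ra H^1(C,\omega_C^{-1})$ of $X$. Modulo
$\maxid_A^2$ we have $\sigma_i^*=1+t_i\,d/df$. So the first order
deformation in the direction $\partial/\partial t_i$ is glued from the
trivial deformations of $U_i$ and $C\smallsetminus\{a_i\}$ by the vector
field $d/df$ on their intersection $U$. Under Serre duality, its class is
the linear form
$$
H^0(C,\omega_C^{\otimes 2})\longrightarrow k,\qquad
q\longmapsto\pm\Res_{a_i}(q/df).
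$$
The common kernel of these $r$ forms is $V(f)$. Hence the Kodaira--Spencer
map has rank $\rho$.

Finally, recall that curves of genus $g\geq 2$ form a Deligne--Mumford stack
of finite type \cite{DM}, and so do elliptic curves \cite{DR}. (For $g=1$,
use one of the sections above as origin.) Let $B$ be a $k$-scheme of finite
type that is an \'etale covering of this stack. Then $B\ra M_g$ is
quasifinite. Since $A$ is strictly henselian, $X$ is induced by a morphism
$\Spec(A)\ra B$. The Kodaira--Spencer map factors over the tangent map of
this morphism, which therefore has rank at least $\rho$. In other words,
some $\rho$ local functions on $B$ pull back to elements of $\maxid_A$ that
are linearly independent modulo $\maxid_A^2$. Being part of a system of
formal coordinates, they are algebraically independent over $k$. So the
image of $\eta$ in $B$ has a residue field of transcendence degree at least
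$\rho$, and the same holds for its image in $M_g$.
\end{proof}

\section{Small genus in characteristic two}

Suppose that $p=2$, and let $K$ be an algebraically closed extension of $k$.
Given $a,c\in K$ with $a\neq 0$, consider the Artin--Schreier curve $C$ over
$K$ defined by
\begin{equation}
\label{AS}
w^2+w=(u+a)(u^4+u^3+c)/u^4.
\end{equation}
The right-hand side has a simple pole at $u=\infty$, so the equation is
irreducible. Put $x=u^2w/(u+a)$ and $y=x+u$. These functions generate
$K(C)$, and (\ref{AS}) becomes $(u+a)x^2+u^2x=u^4+u^3+c$, that is,
\begin{equation}
\label{quartic}
y^4+y^3=x^4+x^3+ax^2+c.
\end{equation}

\begin{lemma}
\label{triple}
The map $x:C\ra\PP^1_K$ has only triple ramification.
\end{lemma}

\begin{proof}
By (\ref{quartic}), the degree of $x$ is at most four. At the point over
$u=\infty$, the functions $u$ and $w$ have poles of order two and one. So
$x$ has a triple pole there, and at most one further pole, which is simple.

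Over the affine line, $x$ is \'etale wherever $y\neq 0$, because $y^4+y^3$
has derivative $y^2$. The right-hand side of (\ref{quartic}) has derivative
$x^2$, and $a\neq 0$, so its roots have multiplicity $m\leq 2$. At a zero of
$y$ lying over such a root, the ramification index $e$ satisfies
$em=3\operatorname{ord}(y)$. Since $e\leq 4$, this forces $e=3$.
\end{proof}

\begin{proposition}
\label{small}
If $c=0$ and $a$ is transcendental over $k$, then $C$ has genus one. If
$a,c$ are algebraically independent over $k$, then $C$ has genus two. In
both cases the transcendence degree of the moduli field equals the genus.
\end{proposition}

\begin{proof}
The right-hand side of (\ref{AS}) is $u+(1+a)+a/u+c/u^3+ac/u^4$. Modifying
it by an expression $s^2+s$ with $s\in K(u)$, we bring $C$ into the form
$$
v^2+v=u+b/u+c/u^3,\qquad b=a+(ac)^{1/4}.
$$
For $c=0$, the substitution $Y=uv$ gives $Y^2+uY=u^3+au$. This is an
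elliptic curve with $j=a^{-2}$, which settles the first case.

For $c\neq 0$, the double covering $u$ is branched exactly at $\infty$ and
$0$, where the different has exponents two and four (the pole order plus
one). So the genus is two, and $u$ is the canonical map. We claim that the
isomorphism class of $C$ determines $(b,c)$. An isomorphism between two such
curves induces an automorphism of the $u$-line fixing $0$ and $\infty$, say
$u\mapsto\lambda u$. After this substitution the two right-hand sides differ
by some $s^2+s$, and all poles of such a function have even order. Since
only odd powers of $u$ occur, the difference vanishes. Hence $\lambda=1$,
and the claim follows.

Thus every automorphism of $K$ over the moduli field $L\subset K$ fixes $b$
and $c$, so these are algebraic over $L$. So is $a$, because $a^4+ac=b^4$.
Hence $L$ has transcendence degree two.
\end{proof}

\section{Curves with large moduli fields}

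We can now prove Schr\"oer's theorem, together with the stronger bound for
$p\neq 2$.

\begin{theorem}
Let $k$ be any field of characteristic $p\neq 3$, and let $g\geq 0$. Over
some finitely generated extension $K$ of $k$ there is a curve $C$ of genus
$g$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Some map $C\ra\PP^1_K$ has only triple ramification.
\item The transcendence degree over $k$ of the moduli field of $C$ is at
least $\max(2g-3,g)$. For $p\neq 2$ it equals $\dim M_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
A curve, a map, and its finitely many rational ramification points are
always defined over a finitely generated extension of $k$. So we may allow
arbitrary extensions $K$, and assume that $k$ is algebraically closed. For
$g=0$ take the identity of $\PP^1$. For $p=2$ and $g=1,2$ apply Lemma
\ref{triple} and Proposition \ref{small}.

In the remaining cases, choose distinct $\alpha_1,\ldots,\alpha_{g+2}\in k$
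and exponents $e_i\in\{1,2\}$ whose sum is divisible by three. On the curve
$C_0$ defined by
$$
y^3=\prod_{i=1}^{g+2}(x-\alpha_i)^{e_i},
$$
the function $x$ has degree three and exactly $g+2$ ramification points, all
triple. Hence $C_0$ has genus $g$. Choose $f:C_0\ra\PP^1$ as in Proposition
\ref{minimal}, and let $C=X_\eta$ be the curve that Proposition \ref{moduli}
attaches to $f$. It satisfies (i).

If $p\neq 2$, then $V(f)=0$, and the transcendence degree is at least
$h^0(\omega_{C_0}^{\otimes 2})=\dim M_g$. This number is $1$ for $g=1$ and
$3g-3$ for $g\geq 2$, so (ii) holds. If $p=2$ and $g\geq 3$, the
transcendence degree is at least $(3g-3)-g=\max(2g-3,g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
M.~Artebani, G.~P.~Pirola:
Algebraic functions with even monodromy.
Proc.\ Amer.\ Math.\ Soc.\ 133 (2005), 331--341.

\bibitem{BW}
I.~Bouw, S.~Wewers:
Alternating groups as monodromy groups in positive characteristic.
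Pacific J.\ Math.\ 222 (2005), 185--199.

\bibitem{DM}
P.~Deligne, D.~Mumford:
The irreducibility of the space of curves of given genus.
Publ.\ Math.\ IH\'ES 36 (1969), 75--109.

\bibitem{DR}
P.~Deligne, M.~Rapoport:
Les sch\'emas de modules de courbes elliptiques.
In: Modular functions of one variable II, pp.\ 143--316.
Lecture Notes in Math.\ 349, Springer, 1973.

\bibitem{FT}
F.~Favale, S.~Torelli:
Covering of elliptic curves and the kernel of the Prym map.
arXiv:1703.06805.

\bibitem{FKK}
M.~Fried, E.~Klassen, Y.~Kopeliovich:
Realizing alternating groups as monodromy groups of genus one covers.
Proc.\ Amer.\ Math.\ Soc.\ 129 (2001), 111--119.

\bibitem{Fulton}
W.~Fulton:
Hurwitz schemes and irreducibility of moduli of algebraic curves.
Ann.\ of Math.\ 90 (1969), 542--575.

\bibitem{EGA}
A.~Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
Publ.\ Math.\ IH\'ES 11 (1961).

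\bibitem{MV}
K.~Magaard, H.~V\"olklein:
The monodromy group of a function on a general curve.
Israel J.\ Math.\ 141 (2004), 355--368.

\bibitem{Rauch}
H.~E.~Rauch:
Weierstrass points, branch points, and moduli of Riemann surfaces.
Comm.\ Pure Appl.\ Math.\ 12 (1959), 543--560.

\bibitem{Schroeer}
S.~Schr\"oer:
Curves with only triple ramification.
Ann.\ Inst.\ Fourier 53 (2003), 2225--2242.

\end{thebibliography}

\end{document}
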